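\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\let\phe=\varphi
\let\eps=\varepsilon

\title[Siegel points with Cremer multipliers]{Siegel points with Cremer multipliers: Douady's problem in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the analogue of Douady's conjecture in several complex variables. In one variable it was recently proved in \cite{DLZ} and \cite{Geyer} that the multiplier alone decides whether an irrationally indifferent fixed point of a non-linear polynomial is linearizable. In two variables this fails for algebraic reasons, as products show, and the problem is whether all exceptions are of an algebraic nature. We prove that they are not. We construct pencils of quadratic endomorphisms of $\mathbb P^2$, having a common fixed point with constant, non-resonant and arbitrarily Liouville multipliers, for which the set of linearizable parameters is polar and contains a Cantor set. In particular, linearizability is not preserved by automorphisms of the field $\C$ that fix the multipliers. The proof uses each vanishing resonant coefficient to create a free parameter, with which a resonant coefficient of much higher order can be cancelled.
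\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The linearization problem for rational maps of one variable has recently been settled. By the work of Siegel \cite{Siegel} and Brjuno \cite{Brjuno}, a germ $\lambda z+O(z^2)$ with $\lambda=e^{2\pi i\theta}$ is linearizable when $\theta$ is a Brjuno number. Douady \cite{Douady} conjectured that for no other $\theta\in\mathbb R$ can a rational map of degree at least $2$ be linearized. This was proved by Yoccoz \cite{Yoccoz} for quadratic polynomials, by Dudko, Luo and Zhang \cite{DLZ} for all polynomials, and by Geyer \cite{Geyer} for all rational maps.

In several variables the main general result is a dichotomy of P\'erez-Marco \cite{PM}, which builds on an idea of Il'yashenko \cite{Il}. In a polynomial family of germs with a fixed non-resonant linear part, either every member is linearizable, or the linearizable members form a pluripolar \emph{exceptional set}. The dichotomy leaves open what this set can be for polynomial maps of bounded degree. In one variable we now know that it contains only the linear map. In two variables it can be larger: the product $(\lambda z+z^2,\mu w+w^2)$ is linearizable whenever both factors are, however close the powers of $\lambda$ come to $\mu$. Symmetries give further examples. These exceptions are described by algebraic conditions on the coefficients. The natural form of Douady's problem is therefore the following: once the multipliers are fixed, is the exceptional set always a countable union of algebraic sets? Here we show that it is not.

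We work with the quadratic skew products
\begin{equation}\label{eq:F}
F_t(z,w)=(\lambda z+\kappa z^2,\ \mu w+w^2+tz+z^2),\qquad t\in\C .
\end{equation}
A generic quadratic skew product fixing the origin is linearly conjugate to such a map. For $\kappa\neq0$ the map $F_t$ extends to an endomorphism of $\mathbb P^2$, and its multipliers at the origin are $\lambda$ and $\mu$. We write
$$
E=\{t\in\C : F_t \text{ is holomorphically linearizable at the origin}\}.
$$

\begin{thm}\label{thm:main}
Let $\kappa$ be a transcendental number and let $(e_j)$ be any sequence of positive numbers. There is a dense set of pairs $(\lambda,\mu)$ in the torus $\{|\lambda|=|\mu|=1\}$ such that:
\begin{enumerate}[\rm(i)]
\item $\lambda$ and $\mu$ are each Diophantine, the numbers $\lambda,\mu,\kappa$ are algebraically independent over $\Q$, and $|\lambda^j-\mu|<e_j$ for infinitely many $j$;
\item the set $E$ is polar and contains a Cantor set.
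\end{enumerate}
\end{thm}

Recall that $\lambda$ is \emph{Diophantine} if $|\lambda^j-1|\ge\gamma j^{-\tau}$ for some $\gamma,\tau>0$ and all $j\ge1$. Algebraic independence excludes resonances. For $e_j=j^{-j}$ the pair satisfies the Cremer condition $\liminf|\lambda^j-\mu|^{1/j}=0$, under which even the germ $(\lambda z,\mu w+z^2/(1-z))$ is not linearizable.

A countable union of algebraic subsets of $\C$ is either countable or equal to $\C$, so Theorem \ref{thm:main} answers the question above. In fact no algebraic property of the map can detect linearizability.

\begin{cor}\label{cor:galois}
There are a map $F$ of the form \eqref{eq:F}, with $|\lambda|=|\mu|=1$ and with $\lambda,\mu,\kappa,t$ algebraically independent over $\Q$, and an automorphism $\sigma$ of the field $\C$ fixing $\lambda$ and $\mu$, such that $F$ is linearizable at the origin and $F^\sigma$ is not.
\end{cor}

Here $F^\sigma$ is obtained by applying $\sigma$ to the coefficients of $F$. By \cite{Geyer} there is no such example among rational maps of one variable.

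The first step of the proof is to isolate the dangerous divisors $\lambda^j-\mu$. As in the normal forms for skew products over a rotation in \cite{PR}, one first looks for an invariant graph over the base, and only afterwards treats the higher powers of $w$; see also \cite{Po}.

\begin{prop}\label{prop:curve}
Let $|\lambda|=|\mu|=1$ and $\lambda^j\ne\mu$ for all $j\ge1$. Assume that for some $\gamma\in(0,1]$ and $\tau>0$ we have
\begin{equation}\label{eq:cone}
|\lambda^j\mu^l-1|\ge\gamma(j+l)^{-\tau}\qquad\text{for all } (j,l)\in\N^2\setminus\{0\}.
\end{equation}
Then $F_t$ is linearizable at the origin if and only if it has an invariant germ of holomorphic graph $\{w=\psi(z)\}$ through the origin.
\end{prop}

Throughout, $\N=\{0,1,2,\dots\}$. The $j$-th coefficient of the formal invariant curve has the form $c_j(t)/(\lambda^j-\mu)$, where $c_j$ is a polynomial in $t$. We must therefore find parameters $t$ that are extremely close to zeros of infinitely many of the $c_j$.

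The idea is as follows. Suppose that $\mu=\lambda^a$ and $c_a(t)=0$. Then the $a$-th coefficient is of the form $0/0$, and an arbitrarily small change of $(\lambda,\mu,t)$ gives it any prescribed value $s$. We move $\lambda$ close to a root of unity of order $aq$, and impose the new resonance $\mu=\lambda^{a'}$ with $a'=a(q+1)$. Then $c_{a'}$ behaves like a polynomial of degree $q+1$ in $s$. Its leading coefficient is essentially the parabolic coefficient of the quadratic polynomial in the invariant fiber, which is bounded below by a theorem of Buff and Ch\'eritat \cite{BC}. This forces $c_{a'}$ to have zeros for which $s$ is of moderate size, and moving to them costs very little radius of convergence. Successive perturbations near roots of unity go back to Cremer \cite{Cremer}, and were used to construct special Siegel disks in \cite{ABC}.

In section 2 we give the small divisor estimates and prove Proposition \ref{prop:curve}. In section 3 we collect what we need about resonances and roots of unity. Section 4 contains the passage from one resonance to the next, and in section 5 we prove Theorem \ref{thm:main} and Corollary \ref{cor:galois}.

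\section{Invariant curves and linearization}

From now on $\kappa$ is a fixed transcendental number. We look for formal series $h(x)=\sum_{j\ge1}h_jx^j$, with $h_1=1$, and $\phe(x)=\sum_{j\ge1}\phe_jx^j$, such that $F_t(h(x),\phe(x))=(h(\lambda x),\phe(\lambda x))$. Writing $g=th+h^2=\sum g_jx^j$, this means that
\begin{equation}\label{eq:functional}
h(\lambda x)=\lambda h(x)+\kappa h(x)^2,\qquad
\phe(\lambda x)=\mu\phe(x)+\phe(x)^2+g(x),
\end{equation}
or equivalently
\begin{equation}\label{eq:rec}
(\lambda^j-\lambda)h_j=\kappa\sum_{i=1}^{j-1}h_ih_{j-i},\qquad
(\lambda^j-\mu)\phe_j=c_j:=g_j+\sum_{i=1}^{j-1}\phe_i\phe_{j-i}.
\end{equation}
By induction, $c_j=c_j(\lambda,\mu,t)$ is a polynomial in $t$ of degree at most $j$. It is defined and holomorphic in $(\lambda,\mu,t)$ wherever $\lambda^i\ne\lambda$ for $2\le i\le j$ and $\lambda^i\ne\mu$ for $1\le i<j$.

We need a form of Siegel's lemma in which no radius of convergence is lost. Estimates of this type are due to Eliasson \cite{El}, and the counting argument is that of Brjuno \cite{Brjuno}. We include the short proof. For $Q\in\N^d$ we write $|Q|$ for the sum of the entries.

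\begin{lemma}\label{lem:siegel}
Let $\gamma_0\in(0,1]$, $\tau>0$ and $\eta=\gamma_0^2\,8^{-2\tau}/32$. For $Q\in\N^d\setminus\{0\}$ let $\eps_Q\in(0,1]$, $\beta_Q\ge0$ and $u_Q\in\C$ satisfy
\begin{equation}\label{eq:sep}
\eps_Q\ge\gamma_0|Q|^{-\tau},\qquad \eps_Q+\eps_{Q+Q'}\ge\gamma_0|Q'|^{-\tau}\quad\text{for all } Q'\in\N^d\setminus\{0\},
\end{equation}
and
$$
|u_Q|\le\eps_Q^{-1}\Big(\beta_Q+\sum_{Q'+Q''=Q}|u_{Q'}||u_{Q''}|\Big).
$$
If $\sum|Q|^{2\tau}\beta_Qr^{|Q|}\le\eta$ for some $r>0$, then $\sum|u_Q|r^{|Q|}\le1$.
\end{lemma}

\begin{proof}
Iterating the inequality bounds $|u_Q|$ by a sum over planar rooted binary trees whose leaves carry labels $Q_1,\dots,Q_\ell$ with sum $Q$. Such a tree contributes $\prod_i\beta_{Q_i}\prod_v\eps_{Q(v)}^{-1}$. Here $v$ runs over all $2\ell-1$ vertices, and $Q(v)$ is the sum of the labels of the leaves of the subtree rooted at $v$.

Fix a tree and $m\ge1$, and call $v$ \emph{marked} if $\eps_{Q(v)}<\frac12\gamma_0m^{-\tau}$. By \eqref{eq:sep}, a marked vertex $v$ has $|Q(v)|>m$, and $|Q(v)|-|Q(v')|>m$ for each marked proper descendant $v'$. The marked vertices form a forest under the relation of descent. Assign each leaf to the first marked vertex, if any, on its path to the root. A marked vertex with at most one child in the forest receives leaves with $\sum|Q_i|>m$, and hence with $\sum\min(1,|Q_i|/m)\ge1$. In a forest there are no more vertices with two or more children than vertices without children. Thus the number of marked vertices is
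$$
N_m\le2\sum_{i=1}^\ell\min(1,|Q_i|/m).
$$
If $v$ is marked for exactly $\nu$ of the values $m=1,2,4,\dots$, then $\eps_{Q(v)}^{-1}\le2^{\nu\tau}\cdot2/\gamma_0$. Since $\sum_{\nu\ge0}\min(1,j/2^\nu)\le3+\log_2j$, we obtain
$$
\prod_v\eps_{Q(v)}^{-1}\le(2/\gamma_0)^{2\ell}\prod_{i=1}^\ell(8|Q_i|)^{2\tau}.
$$
There are at most $4^\ell$ trees with $\ell$ leaves, so
$\sum|u_Q|r^{|Q|}\le\sum_{\ell\ge1}(16\gamma_0^{-2}8^{2\tau}\eta)^\ell=1$.
\end{proof}

Note that the second condition in \eqref{eq:sep} holds automatically if $\eps_Q=1$ or $\eps_{Q+Q'}=1$. We may therefore exempt any index from the recursion, by setting $\eps_Q=1$ and $\beta_Q=|u_Q|$.

\begin{defn}
Fix $\gamma\in(0,1]$ and $\tau>0$. Let $\A$ be a set of positive integers and let $N\le\infty$. A pair $(\lambda,\mu)\in\C^2$ is \emph{$(\A,N)$-tame} if $|\mu|\ge\frac12$ and
\begin{align*}
&|\lambda|^j\ge\tfrac12\quad\text{and}\quad|\lambda^j-1|\ge\gamma j^{-\tau}&&\text{for }1\le j\le N,\\
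&|\lambda^j\mu^{-1}-1|\ge\gamma(j+1)^{-\tau}&&\text{for }1\le j<N,\ j\notin\A,\\
&\lambda^j\ne\mu&&\text{for }j<N,\ j\in\A.
\end{align*}
\end{defn}

\begin{lemma}\label{lem:tame}
Let $\eta$ be the constant of Lemma \ref{lem:siegel} for $\gamma_0=2^{-\tau-1}\gamma$. For each $R>0$ there is $\rho_1=\rho_1(\gamma,\tau,\kappa,R)>0$ with the following property. Suppose that $(\lambda,\mu)$ is $(\A,N)$-tame, that $|t|\le R$ and $0<r\le\rho_1$, and that
$$
\sum_{j\in\A,\ j<N}j^{2\tau}|\phe_j|r^j\le\eta/2 .
$$
Then $\sum_{j<N}|\phe_j|r^j\le1$. If $N$ is finite, then moreover $|c_N|\le2r^{-N}$.
\end{lemma}

\begin{proof}
For $\omega\in\{\lambda,\mu\}$ and $j+m\le N$ we have
$$
|\lambda^j-\omega|+|\lambda^{j+m}-\omega|\ge|\lambda|^j|\lambda^m-1|\ge\gamma_0m^{-\tau}.
$$
Together with tameness, this gives \eqref{eq:sep} in both applications of Lemma \ref{lem:siegel} below. In both, all unspecified $\eps_j$ are $1$, and all unspecified $u_j$ and $\beta_j$ are $0$.

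First take $u_j=\kappa h_j$ for $j\le N$, with $\beta_1=|\kappa|$ and $\eps_j=\min(1,|\lambda^j-\lambda|)$ for $2\le j\le N$. This gives $|\kappa h_j|\le(|\kappa|/\eta)^j$ for $j\le N$. We can therefore choose $\rho_1$ so that $\sum_{j\le N}j^{2\tau}|g_j|\rho_1^j\le\eta/2$ whenever $|t|\le R$.

Next take $u_j=\phe_j$ for $j<N$. For these $j$ put $\eps_j=\min(1,|\lambda^j-\mu|)$ and $\beta_j=|g_j|$ if $j\notin\A$, and put $\beta_j=|\phe_j|$ if $j\in\A$. Lemma \ref{lem:siegel} gives the first claim, and then $|c_N|r^N\le\eta/2+1$ by \eqref{eq:rec}.
\end{proof}

We can now prove the proposition stated in the introduction.

\medskip
\noindent{\bf Proposition \ref{prop:curve}.} \emph{Let $|\lambda|=|\mu|=1$ and $\lambda^j\ne\mu$ for all $j\ge1$, and assume \eqref{eq:cone}. Then $F_t$ is linearizable at the origin if and only if it has an invariant germ of holomorphic graph $\{w=\psi(z)\}$ through the origin. Both properties are equivalent to the convergence of $\phe$.}

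\begin{proof}
The series $h$ converges by Siegel's theorem. If $F_t$ is linearizable, it has a smooth invariant curve tangent to the eigenvector $(1,t/(\lambda-\mu))$, and this curve is a graph $\{w=\psi(z)\}$. Given any invariant graph, $\psi\circ h$ solves the second equation in \eqref{eq:functional}. The formal solution is unique, so $\phe=\psi\circ h$ converges.

Now assume that $\phe$ converges. There is a unique formal series $\Phi=\sum\Phi_{j,l}x^jy^l$ with $\Phi(x,0)=\phe(x)$, $\Phi_{0,1}=1$ and
$$
\Phi(\lambda x,\mu y)=\mu\Phi(x,y)+\Phi(x,y)^2+g(x).
$$
Indeed, for $Q=(j,l)\ne(0,1)$ with $l\ge1$, the equation reads
$$
(\lambda^j\mu^l-\mu)\Phi_Q=\sum_{Q'+Q''=Q}\Phi_{Q'}\Phi_{Q''}.
$$
For these $Q$ put $\eps_Q=\min(1,|\lambda^j\mu^l-\mu|)$ and $\beta_Q=0$. For the remaining $Q$ put $\eps_Q=1$ and $\beta_Q=|\Phi_Q|$. Then \eqref{eq:cone} implies \eqref{eq:sep} with $\gamma_0=\gamma$. Since $\phe$ converges, Lemma \ref{lem:siegel} applies for small $r$, and so $\Phi$ converges. The map $(x,y)\mapsto(h(x),\Phi(x,y))$ is invertible at the origin and conjugates $(\lambda x,\mu y)$ to $F_t$.
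\end{proof}

\section{Resonances and roots of unity}

When $\mu=\lambda^a$, the polynomial $c_a$ is the obstruction to the existence of a formal invariant curve. We first show that its zeros are simple for generic $\lambda$.

\begin{lemma}\label{lem:simple}
Let $a\ge2$ and let $\lambda$ be transcendental over $\Q(\kappa)$. Then the polynomial $t\mapsto c_a(\lambda,\lambda^a,t)$ has degree $a$, and all its zeros are simple.
\end{lemma}

\begin{proof}
Regard $\lambda$ and $\kappa$ as indeterminates. The coefficient of $t^a$ and the discriminant (in degree $a$) belong to $\Q(\lambda)[\kappa]$, and we must show that they are non-zero. It suffices to do so for $\kappa=0$ and $|\lambda|$ large.

For $\kappa=0$ we have $h(x)=x$. With $\mu=\lambda^a$, put $x=\mu X$, $t=\mu v$ and $\phe(x)=\mu\chi(X)$. Denoting by $[X^j]$ the coefficient of $X^j$, the recursion becomes
$$
(\lambda^{j-a}-1)\chi_j=[X^j](\chi^2+vX+X^2)\qquad(j<a),
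$$
and $\mu^{a-2}c_a=[X^a](\chi^2+vX+X^2)$. As $\lambda\to\infty$, the $\chi_j$ with $j<a$ tend to the coefficients of the solution of $\chi+\chi^2+vX+X^2=0$ that vanishes at $0$. Hence, as polynomials in $v$,
$$
\mu^{a-2}c_a\longrightarrow-\tfrac12[X^a]\sqrt{1-4vX-4X^2}.
$$
With $Y=2iX$ and $y=-iv$ the square root becomes $\sqrt{1-2yY+Y^2}$. It equals $1-Y$ for $y=1$, and its derivative in $y$ is $-\sum_{m\ge0}P_m(y)Y^{m+1}$, where the $P_m$ are the Legendre polynomials. By Legendre's equation, its coefficient of $Y^a$ is
$$
-\int_1^yP_{a-1}=\frac{(1-y^2)P_{a-1}'(y)}{a(a-1)},
$$
which has degree $a$ and simple zeros.
\end{proof}

Next we state the one deep result that we use. Let $\omega$ be a primitive $q$-th root of unity and $P(w)=\omega w+w^2$, and write $P^{\circ q}(w)=w+Aw^{q+1}+O(w^{q+2})$.

\begin{thm}[Buff--Ch\'eritat \cite{BC}]\label{thm:BC}
There is an absolute constant $C$ such that $|qA|^{-1/q}\le C$ for all $q$ and $\omega$.
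\end{thm}

In the notation of \cite{BC}, the number $L(p/q)=|qA|^{-1/q}$ is the asymptotic size for $\omega=e^{2\pi ip/q}$. It is proved there that
$\Upsilon(p/q)=\Phi_{\rm trunc}(p/q)+\log L(p/q)+\frac1q\log2\pi$
is the restriction to $\Q$ of a continuous periodic function, and hence is bounded. The truncated Brjuno sum $\Phi_{\rm trunc}$ is non-negative, which gives the statement above.

We apply this in the following form. Define $y_1=1$ and
\begin{equation}\label{eq:B}
(\omega^m-\omega)y_m=\sum_{i=1}^{m-1}y_iy_{m-i}\quad(2\le m\le q),\qquad
B(\omega)=\sum_{i=1}^qy_iy_{q+1-i}.
\end{equation}
The polynomial $\sum_{m\le q}y_mX^m$ conjugates $P$ to $\omega X+B(\omega)X^{q+1}+O(X^{q+2})$, and therefore $A=q\omega^{-1}B(\omega)$. By Theorem \ref{thm:BC} there is an absolute constant $b>0$ such that
\begin{equation}\label{eq:lower}
|B(\omega)|\ge b^{\,q+1}.
\end{equation}

Finally we describe the multipliers that will be used. From now on $\tau=20$, and $I=[\frac12,\frac34]$. For a set $\A$ of positive integers let
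$$
J(\A)=(\N^2\setminus\{0\})\cup\{(j,-1): j\ge1,\ j\notin\A\}.
$$

\begin{defn}
Fix $\gamma\in(0,1]$, and let $\A$ be a finite set of integers $\ge 2$ with largest element $a$. A point $\lambda_*$ of the unit circle is \emph{good for $\A$} if it is transcendental over $\Q(\kappa)$, if $\inf_{m\ge1}m^2|\lambda_*^m-1|>0$, and if, with $\mu_*=\lambda_*^a$,
\begin{equation}\label{eq:good}
|\lambda_*^j\mu_*^l-1|>\gamma(j+|l|)^{-\tau}\qquad\text{for all }(j,l)\in J(\A).
\end{equation}
\end{defn}

For $(j,l)\in J(\A)$ we have $0<|j+al|\le a(j+|l|)$. The second condition in the definition therefore gives a constant $c>0$ with
\begin{equation}\label{eq:square}
|\lambda_*^j\mu_*^l-1|\ge c\,(j+|l|)^{-2}\qquad\text{for all }(j,l)\in J(\A).
\end{equation}

Let $\lambda_*=e^{2\pi i\theta}$ be good for $\A$, and let $q>a$ be prime. Put $n=aq$ and $a'=a+n$. Choose $p\equiv1\pmod a$, not divisible by $q$, with $|p-n\theta|\le2a$. Then $\zeta=e^{2\pi ip/n}$ has order $n$, and $\omega=\zeta^a$ has order $q$. For $|\xi|\le2$ define
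\begin{equation}\label{eq:disc}
\lambda=\lambda(\xi)=\zeta\exp(i\xi n^{-4}),\qquad\mu=\mu(\xi)=\lambda^{a'}.
\end{equation}

\begin{lemma}\label{lem:arith}
As $q\to\infty$, the pair $(\lambda,\mu)$ tends to $(\lambda_*,\mu_*)$ uniformly in $\xi$. For large $q$ the following hold.
\begin{enumerate}[\rm(a)]
\item The divisors $\lambda^j-\lambda$ with $2\le j\le a'$, and $\lambda^j-\mu$ with $1\le j<a'$, do not vanish for $|\xi|\le2$, except that $\lambda^{n+1}-\lambda$ and $\lambda^a-\mu$ have a simple zero at $\xi=0$.
\item For $|\xi|=1$ the pair $(\lambda,\mu)$ is $(\A,a')$-tame.
\item The point $\lambda(\xi)$ is good for $\A\cup\{a'\}$ for all $\xi\in I$ outside a set whose measure tends to $0$ as $q\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Implied constants may depend on $\lambda_*$ and $a$, but not on $q$. We have $\lambda/\lambda_*=1+O(1/n)$, and since $\mu=\zeta^a\exp(ia'\xi n^{-4})$ also $\mu/\mu_*=1+O(1/n)$. As $a'<2n$, we have
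\begin{equation}\label{eq:near}
|\lambda^m-1|\ge1/n\quad\text{for }0<|m|\le a',\ |m|\ne n,\qquad\text{and}\qquad\lambda^n=\exp(i\xi n^{-3}).
\end{equation}
This proves (a).

Write $N=j+|l|$. If $(j,l)\in J(\A)$ and $N\le n^{1/4}$, then
$$
\lambda^j\mu^l-\lambda_*^j\mu_*^l=O(N/n)=O(n^{-1/4}N^{-2}).
$$
By \eqref{eq:square} it follows that $|\lambda^j\mu^l-1|\ge(1-o(1))|\lambda_*^j\mu_*^l-1|$, uniformly in $(j,l)$. By \eqref{eq:good} and \eqref{eq:square}, the infimum of $N^\tau|\lambda_*^j\mu_*^l-1|$ over $J(\A)$ is attained and is greater than $\gamma$. For large $q$ we thus get
\begin{equation}\label{eq:want}
|\lambda^j\mu^l-1|>\gamma N^{-\tau}
\end{equation}
for all these $(j,l)$ and all $|\xi|\le2$.

It remains to treat $N>n^{1/4}$, where $N^{-\tau}<n^{-5}$. In (b) only quantities $|\lambda^m-1|$ with $0<|m|\le a'$ occur, and for $|\xi|=1$ these are at least $n^{-3}/2$ by \eqref{eq:near}. Since also $|\lambda|^j=1+O(n^{-3})$ for $j\le a'$, we obtain (b).

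For (c), let $(j,l)\in J(\A\cup\{a'\})$, so that $\lambda^j\mu^l=\lambda^m$ with $m=j+a'l\ne0$. The set of $\xi\in I$ with $|\lambda^m-1|\le N^{-\tau}$ is covered by at most $|m|n^{-4}+2$ intervals of length $\pi N^{-\tau}n^4/|m|$, so its measure is at most $10n^4N^{-\tau}$. There are at most $N+2$ pairs $(j,l)$ for each $N$. Hence \eqref{eq:want} holds for all of $J(\A\cup\{a'\})$, outside a set of measure at most
$$
\sum_{N>n^{1/4}}10n^4(N+2)N^{-20}=O(n^{-1/2}).
$$
The other two conditions for being good hold for almost every $\xi\in I$.
\end{proof}

\section{Passing from one resonance to the next}

The bound \eqref{eq:lower} gives information only at the root of unity $\xi=0$, while we need zeros of $c_{a'}$ for $\xi\in I$. The following lemma bridges this gap.

\begin{lemma}\label{lem:zeros}
There is an absolute constant $C_0\ge1$ with the following property. Let $N\ge4$ be an integer, let $M\ge1$ and $0<\delta<1$, and put $L=\exp(C_0M/\delta)$. Let $H(\xi,v)$ be holomorphic in a neighborhood of $\{|\xi|\le1,\ |v|\le L\}$, and assume that on this set
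$$
|H(\xi,v)|\le\max(1,|v|)^N .
$$
Assume also that $\partial_\xi H(0,\cdot)$ is a polynomial of degree $N$ whose leading coefficient has modulus at least $e^{-MN}$. Then for all $\xi\in I$ outside a set of measure at most $\delta$, the function $H(\xi,\cdot)$ has at least two zeros in $\{|v|<L\}$, counted with multiplicity.
\end{lemma}

\begin{proof}
There is an absolute constant $C_1$ such that
\begin{equation}\label{eq:riesz}
\int_I|u|\le C_1|u(\xi_0)|
\end{equation}
whenever $u\le0$ is subharmonic on the unit disk and $|\xi_0|=\frac14$. Indeed, by the Riesz decomposition $-u$ is the sum of a non-negative harmonic function and a Green potential. For the first term use Harnack's inequality. For the second, note that the Green function of the disk satisfies $\int_IG(\xi,z)\,d\xi\le C(1-|z|)\le C'G(\xi_0,z)$ for all $|z|<1$.

By Cauchy's estimates there is $v_1$ with $|v_1|=L/2$ and $|\partial_\xi H(0,v_1)|\ge e^{-MN}(L/2)^N$, and then $\xi_0$ with $|\xi_0|=\frac14$ and $|H(\xi_0,v_1)|\ge\frac14e^{-MN}(L/2)^N$. The subharmonic function
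$$
u(\xi)=\frac1N\log|H(\xi,v_1)|-\log\frac L2
$$
satisfies $u\le0$ and $u(\xi_0)\ge-2M$. By \eqref{eq:riesz} we have $u(\xi)\ge-2C_1M/\delta$ for all $\xi\in I$ outside a set of measure at most $\delta$.

Fix such a $\xi$, and suppose that $H(\xi,\cdot)$ has at most one zero in $\{|v|<L\}$. Let $\Theta$ be the Blaschke factor of this disk that vanishes at the zero, or $\Theta=1$ if there is no zero. The function
$$
U(v)=\log L-\frac1N\log\left|\frac{H(\xi,v)}{\Theta(v)}\right|
$$
is harmonic and non-negative on the disk, and $U(v_1)\le\log2+2C_1M/\delta$. One of the two points $v_0=\pm1$ has distance at least $1$ from the zero, and there $|\Theta(v_0)|\ge1/(2L)$. Hence
$$
U(v_0)\ge\log L-\tfrac14\log(2L)\ge\tfrac12\log L .
$$
Both $v_0$ and $v_1$ lie in $\{|v|\le L/2\}$, so $U(v_0)\le9U(v_1)$ by Harnack's inequality. Thus $\log L\le18(1+2C_1)M/\delta$, which is a contradiction for $C_0=20(1+2C_1)$.
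\end{proof}

We now come to the inductive step. Fix $\gamma$ and $R$, and let $\eta$ and $\rho_1$ be as in Lemma \ref{lem:tame}. Given integers $a_1<\dots<a_k$ and a radius $\rho$, we consider the following condition on $(\lambda,\mu,t)$:
\begin{equation}\label{eq:budget}
|t|<R\qquad\text{and}\qquad\sum_{i<k}a_i^{2\tau}\,|\phe_{a_i}(\lambda,\mu,t)|\,\rho^{a_i}<\big(\tfrac12-2^{-k-1}\big)\eta .
\end{equation}
If $\lambda_*$ lies on the unit circle and is not a root of unity, then the functions $\phe_{a_i}$ with $i<k$, as well as $c_{a_k}$, are holomorphic for $(\lambda,\mu)$ near $(\lambda_*,\lambda_*^{a_k})$. In particular \eqref{eq:budget} is an open condition there.

\begin{prop}\label{prop:step}
There is a constant $C_2$, depending only on $\gamma$, with the following property. Let $\A=\{a_1<\dots<a_k\}$ with $a=a_k\ge8^k$, let $\lambda_*$ be good for $\A$, let $\mu_*=\lambda_*^a$, and let $0<\rho\le\rho_1$. Let $T$ be a set of at most $2^k$ zeros of $c_a(\lambda_*,\mu_*,\cdot)$, at each of which \eqref{eq:budget} holds. Put
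$$
\rho'=\rho\exp\Big(-C_2\,2^k\,\frac{\log a}a\Big).
$$
Then for every $\epsilon>0$ there are an integer $a_{k+1}=a'\ge8a$ and a point $\lambda'$, good for $\A\cup\{a'\}$, such that, with $\mu'=(\lambda')^{a'}$:
\begin{enumerate}[\rm(a)]
\item $(\lambda',\mu')$ lies within distance $\epsilon$ of $(\lambda_*,\mu_*)$;
\item within distance $\epsilon$ of each point of $T$ there are two distinct zeros of $c_{a'}(\lambda',\mu',\cdot)$, at which \eqref{eq:budget} holds with $k+1$ and $\rho'$ in place of $k$ and $\rho$.
\end{enumerate}
\end{prop}

\begin{proof}
We first fix the constants. Put
$$
S=2^{-k-2}\eta\,a^{-2\tau}\rho^{-a}.
$$
Since $a\ge8^k$, there is $C_3\ge1$, depending only on $\gamma$, such that $\frac12bS\rho^a\ge a^{-C_3}$, with $b$ as in \eqref{eq:lower}. Let
$$
M=C_3\log a,\qquad\delta=2^{-k-4},\qquad L=\exp(C_0M/\delta),\qquad C_2=16C_0C_3,
$$
so that $\rho'=\rho L^{-1/a}$. None of these numbers depends on the prime $q$, which we now take large. We use the notation \eqref{eq:disc}, so that $a'=a(q+1)$. In the first three steps we fix $t_*\in T$.

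\medskip
\noindent\emph{Step 1: the free parameter.}
By Lemma \ref{lem:simple} and the implicit function theorem, there is a holomorphic function $\mathcal T$ near $(\lambda_*,\mu_*,0)$ such that
$$
c_a(\lambda,\mu,\mathcal T(\lambda,\mu,e))=e,\qquad\mathcal T(\lambda_*,\mu_*,0)=t_*.
$$
For $|\xi|<2$ and $|s|<2SL$ put
$$
t(\xi,s)=\mathcal T\big(\lambda,\mu,(\lambda^a-\mu)s\big).
$$
By Lemma \ref{lem:arith} this is defined for large $q$, and $(\lambda,\mu,t(\xi,s))\to(\lambda_*,\mu_*,t_*)$ uniformly as $q\to\infty$. We may therefore assume that all these points lie within distance $\epsilon$ of $(\lambda_*,\mu_*,t_*)$ and satisfy \eqref{eq:budget}. For $\xi\ne0$ the recursion \eqref{eq:rec} gives
\begin{equation}\label{eq:s}
\phe_a(\lambda,\mu,t(\xi,s))=s .
\end{equation}
By Lemma \ref{lem:arith}(a), the function
$$
K(\xi,s)=c_{a'}(\lambda,\mu,t(\xi,s))
$$
is holomorphic for $\xi\ne0$.

\medskip
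\noindent\emph{Step 2: an upper bound.}
Let $|\xi|=1$ and $s=Sv$ with $|v|\le L$, and put $r=\rho\max(1,|v|)^{-1/a}$. Then $r\le\rho$ and $a^{2\tau}|s|r^a\le2^{-k-2}\eta$. By \eqref{eq:budget}, \eqref{eq:s} and Lemma \ref{lem:arith}(b), we can apply Lemma \ref{lem:tame} with $N=a'$. It gives
\begin{equation}\label{eq:upper}
|K(\xi,Sv)|\le2r^{-a'}=2\rho^{-a'}\max(1,|v|)^{q+1}.
\end{equation}

\medskip
\noindent\emph{Step 3: the behavior at the root of unity.}
We claim that $K$ has at most a simple pole along $\xi=0$, and that the constant term of its Laurent series in $\xi$ is a polynomial in $s$ of degree $q+1$, with leading coefficient $B(\omega)$.

Use the second recursion in \eqref{eq:rec} for all $j<a'$ other than $a$, and use $\phe_a=s$. This expresses $c_{a'}$ as a polynomial in $t,s,h_1,\dots,h_{a'}$. Its coefficients are polynomials in the quantities $(\lambda^j-\mu)^{-1}$ with $j<a'$ and $j\ne a$, so they are holomorphic at $\xi=0$. If we give $h_j$ weight $j$, $s$ weight $a$ and $t$ weight $0$, then this polynomial is homogeneous of weight $a'=a+n$.

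By the first recursion in \eqref{eq:rec} and Lemma \ref{lem:arith}(a), the coefficient $h_j$ is holomorphic at $\xi=0$ for $j\le n$, and has at most a simple pole for $n<j\le a'<2n$. If a monomial contains some $h_j$ with $j>n$, then its other factors have total weight less than $a$. Such a monomial therefore contains neither $s$ nor a second factor with a pole. Hence
$$
K(\xi,s)=K_1(\xi,t(\xi,s),s)+\xi^{-1}K_2(\xi,t(\xi,s)),
$$
where $K_1$ and $K_2$ are holomorphic at $\xi=0$, and $K_1$ is a polynomial of degree at most $q+1$ in its last variable. Since $\lambda^a-\mu$ vanishes at $\xi=0$, we have
$$
t(\xi,s)=t_0+\xi(t_1+t_2s)+O(\xi^2),
$$
with $t_0,t_1,t_2$ independent of $s$. The constant term of $K$ is thus the sum of $K_1(0,t_0,s)$ and an affine function of $s$.

By homogeneity, the coefficient of $s^{q+1}$ in $K_1$ is found by setting all $h_j$, and hence all $g_j$, equal to zero. At $\xi=0$ we have $\lambda^a=\mu=\omega$. The recursion then gives $\phe_j=0$ unless $a$ divides $j$, and $\phe_{am}=y_ms^m$ for $1\le m\le q$, with $y_m$ as in \eqref{eq:B}. The coefficient of $s^{q+1}$ is therefore $B(\omega)$, which proves the claim.

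\medskip
\noindent\emph{Step 4: the new zeros.}
The function
$$
H(\xi,v)=\tfrac12\,\xi\,\rho^{a'}K(\xi,Sv)
$$
is holomorphic by Step 3. By \eqref{eq:upper} and the maximum principle, $|H|\le\max(1,|v|)^{q+1}$ for $|\xi|\le1$ and $|v|\le L$. By Step 3 and \eqref{eq:lower}, $\partial_\xi H(0,\cdot)$ is a polynomial of degree $q+1$ whose leading coefficient has modulus
$$
\tfrac12|B(\omega)|(S\rho^a)^{q+1}\ge\big(\tfrac12bS\rho^a\big)^{q+1}\ge e^{-M(q+1)}.
$$
So Lemma \ref{lem:zeros} applies with $N=q+1$. The exceptional sets for all $t_*\in T$ together have measure at most $2^k\delta=\frac1{16}$, whereas $I$ has length $\frac14$. By Lemma \ref{lem:arith}(c), for large $q$ there is $\xi\in I$ outside all these sets such that $\lambda'=\lambda(\xi)$ is good for $\A\cup\{a'\}$.

For each $t_*\in T$, the function $K(\xi,\cdot)$ now has at least two zeros in $\{|s|<SL\}$, counted with multiplicity. The map $s\mapsto t(\xi,s)$ is univalent by \eqref{eq:s}, and the zeros of $c_{a'}(\lambda',\mu',\cdot)$ are simple by Lemma \ref{lem:simple}. We thus obtain two distinct zeros within distance $\epsilon$ of $t_*$. At each of them
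$$
a^{2\tau}|\phe_a|(\rho')^a<a^{2\tau}SL(\rho')^a=2^{-k-2}\eta .
$$
Adding this to \eqref{eq:budget}, and using $\rho'\le\rho$, gives \eqref{eq:budget} for $k+1$ and $\rho'$.
\end{proof}

\section{The set of linearizable parameters}

We are now ready to iterate Proposition \ref{prop:step}. For convenience we repeat the statement of the theorem.

\medskip
\noindent{\bf Theorem \ref{thm:main}.} \emph{Let $\kappa$ be a transcendental number and let $(e_j)$ be any sequence of positive numbers. There is a dense set of pairs $(\lambda,\mu)$ in the torus $\{|\lambda|=|\mu|=1\}$ such that:}
\begin{enumerate}[\rm(i)]
\item \emph{$\lambda$ and $\mu$ are each Diophantine, the numbers $\lambda,\mu,\kappa$ are algebraically independent over $\Q$, and $|\lambda^j-\mu|<e_j$ for infinitely many $j$;}
\item \emph{the set $E$ is polar and contains a Cantor set.}
\end{enumerate}

\begin{proof}
Let $V_0\subset\C^2$ be an open set meeting the torus. Almost every $\lambda_1$ on the unit circle is transcendental over $\Q(\kappa)$ and satisfies $\inf m^2|\lambda_1^m-1|>0$. Choose such a $\lambda_1$ and an integer $a_1\ge8$ so that $(\lambda_1,\mu_1)\in V_0$, where $\mu_1=\lambda_1^{a_1}$. By \eqref{eq:square} we can fix $\gamma$ so small that $\lambda_1$ is good for $\{a_1\}$. Let $T_1$ consist of one zero of $c_{a_1}(\lambda_1,\mu_1,\cdot)$, which exists by Lemma \ref{lem:simple}, and fix $R$ larger than its modulus. This determines $\eta$, $\rho_1$ and $C_2$. Condition \eqref{eq:budget} holds for $k=1$, because the sum is empty. Finally, let $W_1,W_2,\dots$ be a list of the non-zero polynomials in $\Q[X,Y,Z]$.

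\medskip
\noindent\emph{The induction.}
Suppose that we have integers $a_1<\dots<a_k$ with $a_k\ge8^k$, a radius $\rho_k\le\rho_1$, a point $\lambda_k$ that is good for $\{a_1,\dots,a_k\}$, and a set $T_k$ of $2^{k-1}$ zeros of $c_{a_k}(\lambda_k,\mu_k,\cdot)$, where $\mu_k=\lambda_k^{a_k}$. Suppose that \eqref{eq:budget} holds at these zeros with $\rho=\rho_k$. By Lemma \ref{lem:simple} there is $\hat t_k$ in the unit disk with $c_{a_k}(\lambda_k,\mu_k,\hat t_k)\ne0$.

Choose a closed ball $V_k$ centered at $(\lambda_k,\mu_k)$, and a union $D_k$ of disjoint closed disks centered at the points of $T_k$. We take all radii less than $1/k$, and so small that:
\begin{enumerate}[(1)]
\item $V_k\subset V_{k-1}$, and $D_k\subset D_{k-1}$ if $k>1$;
\item on $V_k\times D_k$ the coefficients $\phe_j$ with $j<a_k$ are defined, and \eqref{eq:budget} holds with $\rho=\rho_k$;
\item on $V_k$ we have $|\lambda^{a_k}-\mu|<e_{a_k}$ and $|c_{a_k}(\lambda,\mu,\hat t_k)|>k^{a_k}|\lambda^{a_k}-\mu|$;
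\item if $i\le k$ and $W_i(\lambda_k,\mu_k,\kappa)\ne0$, then $W_i(\cdot,\cdot,\kappa)$ has no zero on $V_k$.
\end{enumerate}
Now apply Proposition \ref{prop:step} with a small $\epsilon$. It gives $a_{k+1}$, $\lambda_{k+1}$, $T_{k+1}$ and $\rho_{k+1}=\rho_k'$, such that $(\lambda_{k+1},\mu_{k+1})$ is interior to $V_k$ and each disk of $D_k$ contains two points of $T_{k+1}$ in its interior. This completes the induction.

The balls $V_k$ shrink to a point $(\lambda,\mu)\in V_0$ of the torus, and $\mathcal C=\bigcap D_k$ is a Cantor set. Since $a_k\ge8^k$, the series $\sum2^k(\log a_k)/a_k$ converges, and so $\rho_k$ decreases to some $\rho_\infty>0$. Put $\A=\{a_1,a_2,\dots\}$.

\medskip
\noindent\emph{Proof of} (i).
Passing to the limit in \eqref{eq:good} gives $|\lambda^j\mu^l-1|\ge\gamma(j+|l|)^{-\tau}$ for all $(j,l)\in J(\A)$. In particular \eqref{eq:cone} holds, and $\lambda$ and $\mu$ are Diophantine. For fixed $i$ and large $k$, the polynomial $W_i(X,X^{a_k},Z)$ is non-zero, so that $W_i(\lambda_k,\mu_k,\kappa)\ne0$. By (4), the numbers $\lambda,\mu,\kappa$ are algebraically independent. The last claim in (i) follows from (3).

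In particular $\lambda^j\ne\mu$ for all $j$. Thus $(\lambda,\mu)$ is $(\A,\infty)$-tame, and by Proposition \ref{prop:curve} the set $E$ consists of those $t$ for which $\phe$ converges.

\medskip
\noindent\emph{Proof of} (ii).
Let $t\in\mathcal C$. By (2) we have $\sum_ia_i^{2\tau}|\phe_{a_i}|\rho_\infty^{a_i}\le\eta/2$. Lemma \ref{lem:tame} with $N=\infty$ gives $\sum_j|\phe_j|\rho_\infty^j\le1$. Hence $\mathcal C\subset E$.

The set $E$ is the union over $m\ge1$ of the sets
$$
E_m=\{t\in\C:|\phe_j(t)|\le m^j\text{ for all }j\ge1\},
$$
which are compact because $\phe_1=t/(\lambda-\mu)$. Suppose that some $E_m$ is not polar. By Bernstein's lemma \cite[Theorem 5.5.7]{Ransford} there is then $C\ge1$ such that $\sup_{|t|\le1}|f|\le C^j\sup_{E_m}|f|$ for every polynomial $f$ of degree at most $j$. As in \cite{PM} we apply this to $f=\phe_j$, and obtain $|\phe_j(t)|\le(Cm)^j$ for $|t|\le1$. But (3) gives $|\phe_{a_k}(\hat t_k)|>k^{a_k}$ for all $k$, a contradiction. So each $E_m$ is polar, and therefore so is $E$.
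\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:galois}]
Take $\lambda,\mu,\kappa$ as in Theorem \ref{thm:main}. Both $E$ and its complement are uncountable, so there are $t\in E$ and $t'\notin E$ that are transcendental over $\Q(\lambda,\mu,\kappa)$. The isomorphism $\Q(\lambda,\mu,\kappa,t)\to\Q(\lambda,\mu,\kappa,t')$ that fixes $\lambda,\mu,\kappa$ and sends $t$ to $t'$ extends to an automorphism $\sigma$ of $\C$, and $F_t^\sigma=F_{t'}$.
\end{proof}

\begin{remark}
The estimate \eqref{eq:lower} is available because the invariant fiber carries a quadratic polynomial. We do not know a substitute for it in the case of H\'enon maps, and our argument does not decide whether the exceptional set of a pencil of H\'enon maps can be uncountable.
\end{remark}

\end{document}
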